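# A short proof that every pair of growth exponents in $[0.7674\ldots,1]$ is realized

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brieussel proved that any numbers $\alpha\le\beta$ in $[0.7674\ldots,1]$ are the lower and upper growth exponents of a finitely generated group. We give a short proof from first principles, using a group generated by sequences of signed permutation matrices. The same argument gives the stronger prescribed-growth results of Bartholdi–Erschler and of Zheng, with explicit constants.

## 1. Introduction

For a group with a given finite generating set, let $v(r)$ be the number of elements of word length at most $r$. Define $\eta\approx0.8105$, $\lambda\approx2.4675$ and $\alpha_0\approx0.7674$ by
$$\eta+\eta^2+\eta^3=2,\qquad \lambda=2/\eta,\qquad \lambda^{\alpha_0}=2 .$$

**Theorem A** (Brieussel [Br, Theorem 1.1]). *For all $\alpha_0\le\alpha\le\beta\le1$ there is a finitely generated group with*
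$$\liminf_{r\to\infty}\frac{\log\log v(r)}{\log r}=\alpha,\qquad \limsup_{r\to\infty}\frac{\log\log v(r)}{\log r}=\beta .$$

We deduce it from the following sharper statement.

**Theorem B.** *Let $f:[1,\infty)\to[1,\infty)$ be nondecreasing, with $f(1)=1$, and suppose that $f(2r)\le2f(r)$ and $f(r)\ge r^{\alpha_0}$ for all $r$. Then there is a group with a finite generating set such that*
$$\tfrac1{16}f(r)\le\log_2v(r)\le240\,f(r)\qquad\text{for all integers }r\ge1 .$$

### Previous results

Grigorchuk [G] constructed the first groups of intermediate growth, a family $G_\omega$ indexed by infinite sequences $\omega$. Bartholdi [Ba1] bounded the growth of the first Grigorchuk group by $\exp(Cr^{\alpha_0})$. Bartholdi and Erschler [BE1] showed, using inverted orbits, that a permutational wreath product over this group attains that bound. Two routes to Theorem A are known.

*Varying the sequence $\omega$.* Brieussel [Br] uses wreath products over $G_\omega$. His proof needs the activity of words, a recursive inequality of variable depth, estimates for matrix products, and a localization argument to produce oscillation. Bartholdi and Erschler [BE2] study the same groups through a dynamical system on a simplex of metrics. They realize the growth type $e^{\phi}$ whenever $\phi(2r)\le2\phi(r)\le\phi(\lambda r)$ for large $r$; see [Ba2] for an exposition. Erschler and Zheng [EZ] combine this with random walk methods to treat the groups $G_\omega$ themselves.

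*Diagonal products.* Erschler [E] and Kassabov–Pak [KP] stop Grigorchuk's recursion at various depths, attach finite groups there, and take the diagonal product. Kassabov and Pak obtain oscillating growth in this way, though their main theorem does not imply Theorem A. Zheng [Z, Theorem 1.4] uses a related construction to prove the strongest result I know of. It gives $\log v\asymp f$ for every sublinear, nondecreasing, subadditive $f:\mathbb N\to\mathbb N$ with $f(1)=1$ and $f(r)\ge r^{\alpha_0}$. Her proof [Z, §§8–10] develops "traverse fields" of words, uses them to estimate the growth of each factor, and then combines the estimates.

### What is new

The contribution is the proof. Theorem B is essentially the growth assertion of Zheng's theorem. We follow the diagonal product route, with three simplifications.

1. **The upper bound is one count in a free product.** The early factors are bounded by their orders. All the later factors are determined by a single matrix over the free product, and we count such matrices by writing them as strings. A similar split occurs in [KP, §4], but there the later factors must agree with a limit group on the ball being counted. We need no such condition.
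2. **The lower bound comes from three identities.** After a conjugation of Grigorchuk's recursion, the substitution of [BE1] lets us prescribe matrix entries exactly; see (3).
3. **The $k$-th factor consists of signed permutation matrices of size $2^k$.** With this normalization the early factors contribute a geometric series, and the parameters are read off from $f$ in one line.

The proof uses one recursion and one set of weights. It needs no inverted orbits, traverse fields, varying metrics, concave majorants, spectral estimates or limits of marked groups. The recursion is due to Grigorchuk, the weights and their contraction to Bartholdi [Ba1], and the lamp generator $t$ and substitution $\zeta$ to Bartholdi and Erschler [BE1]. Everything we need about them is proved below. No cited result is used.

## 2. The groups

Let $\{1,b,c,d\}$ be the Klein four-group, and put
$$K=\{1,b,c,d\}\times\{1,t\}\cong(\mathbb Z/2)^3,\qquad \Gamma=\langle a\mid a^2\rangle*K .$$
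We generate $\Gamma$ and its quotients by the eight letters of $S=\{a\}\cup(K\setminus\{1\})$. Each $g\in\Gamma$ has a unique reduced word, in which $a$ alternates with letters of $K\setminus\{1\}$. Its length is the word length $|g|$.

A *monomial matrix* over a group has exactly one nonzero entry in each row and each column, and these entries lie in the group. The monomial matrices of a given size form a group. The *shape* of such a matrix is the set of positions of its nonzero entries. We write
$$(g,h)=\begin{pmatrix}g&0\\0&h\end{pmatrix},\qquad \sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\text{so that}\quad\sigma(g,h)=(h,g)\sigma .$$

A homomorphism from $\Gamma$ to monomial matrices can be applied entrywise to a monomial matrix over $\Gamma$, with zeros becoming zero blocks. By block multiplication, this operation is again a homomorphism. Compositions below are meant in this sense.

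**The recursion.** Define a homomorphism $\psi$ from $\Gamma$ to $2\times2$ monomial matrices over $\Gamma$ by
$$\psi(a)=(a,a)\sigma,\quad \psi(b)=(a,c),\quad \psi(c)=(a,d),\quad \psi(d)=(1,b),\quad \psi(t)=(1,t).$$
It is well defined because $\psi(a)^2=1$ and both diagonal entries are homomorphisms on $K$.

The iterate $\psi^n(g)$ is a monomial matrix of size $2^n$ over $\Gamma$, with $\psi^0(g)=g$. In passing from $\psi^j(g)$ to $\psi^{j+1}(g)$, each of the $2^j$ nonzero entries becomes a diagonal or an antidiagonal block. Hence
$$\text{the matrices }\psi^n(g),\ g\in\Gamma,\text{ have fewer than }2^{2^n}\text{ different shapes.}\tag{1}$$

**Finite lamplighter groups.** For $\ell\ge1$, define a representation $\pi_\ell$ of $\Gamma$ by signed permutations of a basis $(e_j)_{j\in\mathbb Z/\ell}$:
$$a:e_j\mapsto e_{1-j},\qquad b,c:e_j\mapsto e_{-j},\qquad d:e_j\mapsto e_j ,$$
while $t$ negates $e_0$ and fixes the other basis vectors. The relations of $\Gamma$ clearly hold. Every underlying permutation has the form $j\mapsto\pm j+m$, so
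$$\#\pi_\ell(\Gamma)\le2\ell\cdot2^\ell\le4^\ell.\tag{2}$$

**The group $G$.** Given integers $n_0\le n_1\le n_2\le\cdots$ with $0\le n_k\le k$, put
$$\ell_k=2^{k-n_k},\qquad \rho_k=\pi_{\ell_k}\circ\psi^{n_k},\qquad R_k=\lambda^{n_k}\ell_k=2^k\eta^{-n_k}.$$
Thus $\rho_k(g)$ is a signed permutation matrix of size $2^k$. Let $G$ be the image of $\Gamma$ under the homomorphism
$$g\longmapsto(\rho_0(g),\rho_1(g),\rho_2(g),\dots).$$

We will show that $\log v(4R_k)$ is comparable to $2^k$ in $G$. This rests on two lemmas about $\psi$, neither of which involves the sequence $(n_k)$.

## 3. Two lemmas

**Lemma 1.** *For $n\ge0$ and $r\ge0$, the matrix $\psi^n(g)$ takes at most $10^{\,5\eta^nr+13\cdot2^n}$ values on the ball $\{g\in\Gamma:|g|\le r\}$.*

*Proof.* Assign the weights
$$\|1\|=0,\quad\|a\|=1-\eta^3,\quad\|b\|=\eta^3,\quad\|c\|=1-\eta^2,\quad\|d\|=1-\eta ,$$
and put $\|ut\|=\|u\|$ for $u\in\{1,b,c,d\}$. Let $\|g\|$ be the total weight of the reduced word of $g$. The equation defining $\eta$ gives
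$$\|ab\|=1,\qquad\|ac\|=\eta,\qquad\|ad\|=\eta^2,\qquad\|b\|=\|c\|+\|d\| .$$
By the last equality the weight is subadditive on $K$, and hence on $\Gamma$. A reduced word contains at least $(|g|-1)/2$ letters $a$, and $\frac25<\|a\|<\frac12$. Therefore
$$\|g\|\le|g|\le5\|g\|+1 .$$
Define the weight of a monomial matrix as the sum of the weights of its nonzero entries. This is also subadditive under multiplication.

Consider the conjugate homomorphism $\varphi(g)=(a,1)\psi(g)(a,1)$. It agrees with $\psi$ on $K$, and $\varphi(a)=\sigma$ has weight $0$. The matrices $\varphi(b),\varphi(c),\varphi(d),\varphi(t)$ have weights $\eta,\eta^2,\eta^3,0$. So
$$\|\varphi(u)\|\le\eta\,(\|a\|+\|u\|)\qquad\text{for all }u\in K .$$
In a reduced word, every letter from $K$ except possibly the first is preceded by an $a$. Summing over the letters gives $\|\varphi(g)\|\le\eta(\|g\|+\|a\|)$. Undoing the conjugation costs at most $2\|a\|$, so
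$$\|\psi(g)\|\le\eta\|g\|+2 .$$
Applying this to all $2^n$ entries gives $\|\psi^{n+1}(g)\|\le\eta\|\psi^n(g)\|+2^{n+1}$. By induction,
$$\|\psi^n(g)\|\le\eta^n\|g\|+2^{n+1}.$$

Now let $|g|\le r$. List the reduced words of the $2^n$ nonzero entries of $\psi^n(g)$ in the order of their rows, each followed by a comma. The result is a string on nine symbols, of length at most
$$5\|\psi^n(g)\|+2\cdot2^n\le L:=5\eta^nr+12\cdot2^n .$$
Padding with blanks shows that there are at most $10^L$ such strings. The string and the shape determine the matrix, so (1) completes the proof. ∎

For $i\in\{0,1\}$, put
$$x_i=abt^i,\qquad y_i=act^i,\qquad z_i=adt^i .$$
Each of these elements has length $2$. For a word $w$ in the symbols $x,y,z$, let $D(w)\subset\Gamma$ be the set of products obtained by giving each letter of $w$ an arbitrary subscript. For example, $D(x^\ell)$ consists of all products $x_{i_1}\cdots x_{i_\ell}$.

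**Lemma 2.** *Let $n\ge0$, $\ell\ge1$ and $g_1,\dots,g_{2^n}\in D(x^\ell)$. There is $g\in\Gamma$ with $|g|\le4\lambda^n\ell$ such that, for every $m$, the nonzero entry in row $m$ of $\psi^n(g)$ is $g_m$.*

*Proof.* The definition of $\psi$ gives
$$\psi(x_i)=(y_i,1)\sigma,\qquad\psi(y_i)=(z_i,1)\sigma,\qquad\psi(z_i)=(x_i,a)\sigma .$$
Since $y_i\,a\,z_0=acdt^i=x_i$, it follows that
$$\psi(x_iz_jy_0)=(x_i,x_j)\sigma,\qquad\psi(x_ix_j)=(y_i,y_j),\qquad\psi(y_iy_j)=(z_i,z_j).\tag{3}$$
Let $\zeta$ be the substitution $x\mapsto xzy$, $y\mapsto xx$, $z\mapsto yy$.

For any word $w$ and any $h,h'\in D(w)$, some element of $D(\zeta(w))$ is mapped by $\psi$ to $(h,h')$ or to $(h,h')\sigma$. To find it, multiply one identity from (3) for each letter of $w$. Take $i$ and $j$ to be the subscripts of that letter in $h$ and $h'$, interchanged if an odd number of factors $\sigma$ has already appeared. Call this element a *lift* of the pair $h,h'$.

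Lift the pairs $g_{2m-1},g_{2m}$ to obtain $2^{n-1}$ elements of $D(\zeta(x^\ell))$. Lift these in consecutive pairs, and continue. After $n$ rounds we have one element $g\in D(\zeta^n(x^\ell))$. By construction, the rows of $\psi^n(g)$ contain $g_1,\dots,g_{2^n}$ in this order.

Finally, give $x,y,z$ the weights $1,\eta,\eta^2$. Their images under $\zeta$ have weights $1+\eta^2+\eta=\lambda$, $2=\lambda\eta$ and $2\eta=\lambda\eta^2$. So $\zeta$ multiplies weights by $\lambda$, and $\zeta^n(x^\ell)$ has at most $\lambda^n\ell/\eta^2\le2\lambda^n\ell$ letters. Hence $|g|\le4\lambda^n\ell$. ∎

## 4. The growth of $G$

**Proposition.** *The group $G$ satisfies $\;2^k\le\log_2v(4R_k)\le120\cdot2^k\;$ for every $k\ge0$.*

*Proof.* Write $n=n_k$ and $\ell=\ell_k$.

*Lower bound.* The matrix $\pi_\ell(x_i)$ sends $e_0$ to $(-1)^ie_1$, and sends $e_j$ to $e_{j+1}$ for $j\ne0$. Hence, in the basis $e_1,\dots,e_\ell$,
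$$\pi_\ell(x_{i_1}\cdots x_{i_\ell})=\operatorname{diag}\big((-1)^{i_1},\dots,(-1)^{i_\ell}\big).$$
By Lemma 2 we can therefore prescribe the signs in all $2^n\ell=2^k$ rows of $\rho_k(g)$, using an element with $|g|\le4R_k$. So $v(4R_k)\ge2^{2^k}$.

*Upper bound.* By (1) and (2),
$$\#\rho_j(\Gamma)\le2^{2^{n_j}}\big(4^{\ell_j}\big)^{2^{n_j}}\le8^{2^j}.$$
So the tuple $(\rho_j(g))_{j<k}$ takes at most $8^{2^k}$ values on all of $\Gamma$.

For $j\ge k$ we have $n_j\ge n$, and so $\rho_j=\pi_{\ell_j}\circ\psi^{n_j-n}\circ\psi^n$. The whole sequence $(\rho_j(g))_{j\ge k}$ is thus determined by $\psi^n(g)$. Since $\eta^nR_k=2^k$ and $n\le k$, Lemma 1 shows that $\psi^n(g)$ takes at most $10^{33\cdot2^k}$ values for $|g|\le4R_k$. Altogether,
$$v(4R_k)\le8^{2^k}\cdot10^{33\cdot2^k}\le2^{120\cdot2^k}.\qquad∎$$

## 5. Proofs of the theorems

*Proof of Theorem B.* Put
$$n_k=\min\{\,n\in\mathbb Z_{\ge0}:\ f(2^k\eta^{-n})\ge2^k\,\}.$$
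Since $f(\lambda^k)\ge\lambda^{k\alpha_0}=2^k$, the minimum exists and $n_k\le k$. If $f(2^{k+1}\eta^{-n})\ge2^{k+1}$, then $f(2^k\eta^{-n})\ge2^k$ by the doubling hypothesis. Hence $n_k\le n_{k+1}$. Let $G$ be the group defined by this sequence.

We claim that
$$2^k\le f(R_k)\le2^{k+1}.$$
The first inequality holds by definition. If $n_k=0$, then $f(R_k)=f(2^k)\le2^k$. If $n_k>0$, then $f(R_k)\le f(2\eta R_k)\le2f(\eta R_k)<2^{k+1}$ by minimality. This proves the claim.

The numbers $R_k$ increase from $R_0=1$ to infinity. Given an integer $r\ge1$, choose $k$ with $R_k\le r\le R_{k+1}$. Then $2^k\le f(r)\le2^{k+2}$. The Proposition and the inequality $v(4r)\le v(r)^4$ give
$$\log_2v(r)\ge\tfrac14\log_2v(4R_k)\ge2^{k-2}\ge\tfrac1{16}f(r),$$
$$\log_2v(r)\le\log_2v(4R_{k+1})\le240\cdot2^k\le240f(r).\qquad∎$$

*Proof of Theorem A.* Let $p$ be the continuous piecewise linear function on $[0,\infty)$ with $p(0)=0$ that has slope $\beta$ on $[m!,(m+1)!]$ for even $m\ge2$, and slope $\alpha$ elsewhere. Then $\alpha\le p(s)/s\le\beta$ for all $s>0$. At $s=(m+1)!$, the ratio $p(s)/s$ is within $1/(m+1)$ of the slope on $[m!,(m+1)!]$. So
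$$\liminf_{s\to\infty}p(s)/s=\alpha,\qquad\limsup_{s\to\infty}p(s)/s=\beta .$$
Since $p$ is $1$-Lipschitz, these limits are unchanged when $s$ is restricted to logarithms of integers.

All slopes lie in $[\alpha_0,1]$, so $f(r)=e^{p(\log r)}$ satisfies the hypotheses of Theorem B. The resulting group has $\log\log v(r)=p(\log r)+O(1)$. Dividing by $\log r$ proves the theorem. ∎

**Remarks.**

1. When $\alpha=\beta$, the proof gives $\log v(r)\asymp r^\alpha$.

2. If $f:\mathbb N\to\mathbb N$ satisfies Zheng's hypotheses, then Theorem B applies to $r\mapsto f(\lceil r\rceil)$. This recovers the growth assertion of [Z, Theorem 1.4]. That theorem also identifies its groups as FC-central extensions of a particular wreath product, which we do not address.

3. Let $\phi$ be positive and nondecreasing, with $\phi(2r)\le2\phi(r)\le\phi(\lambda r)$ for $r\ge r_0$. Theorem B applies to $f(r)=\max\{r^{\alpha_0},\phi(r_0r)/\phi(r_0)\}$, which is comparable to $\phi(r)$ for large $r$. The inequality $2\phi(r)\le\phi(\lambda r)$ lets us move constants inside the argument. So $e^{\phi(r/C)}\le v(r)\le e^{\phi(Cr)}$ for some $C$ and all large $r$, which is the conclusion of [BE2, Theorem A].
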